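\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\YYY}{\mathscr{Y}}
\newcommand{\BTst}{\mathscr{B}\!\mathscr{T}}
\newcommand{\Disp}{\mathscr{D}isp}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
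\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Smoothness via $F$-$V$-modules]{A short proof that the truncated display functor is smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that the morphism from
truncated Barsotti-Tate groups in characteristic $p$ to truncated
displays is smooth and is an equivalence on geometric points.
The construction of the morphism is included. Beyond standard facts
on Barsotti-Tate groups and their crystals, the argument consists of
a few matrix computations. Neither relative nor nilpotent displays
are needed.
\end{abstract}

\maketitle

\section*{Introduction}

A truncated Barsotti-Tate (BT) group of level $n$ over an
$\FF_p$-algebra $R$ gives rise to two objects of linear algebra over
the truncated Witt ring $W_n(R)$.

The first is the value of its Dieudonn\'e crystal, a projective module
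with operators $F$ and $V$. The second is a truncated version of
Zink's displays \cite{Zi}, which also remembers a divided Frobenius.
It was introduced by Lau \cite{La1}, who obtained in this way
a morphism
$$
\phi_n:\BTst_n\to\Disp_n
$$
from the stack of truncated BT groups of level $n$ over $\FF_p$-algebras
to the stack of truncated displays of level $n$. The purpose of this
note is a simpler proof of his main theorem.

\begin{MainThm}[{\cite[Thm.~A]{La1}}]
\label{Th-A}
For every prime $p$ and every $n\ge1$, the stacks $\BTst_n$ and
$\Disp_n$ are algebraic and smooth over $\FF_p$, the morphism $\phi_n$
is smooth, and $\phi_n(k)$ is an equivalence for every algebraically
closed field $k$ of characteristic $p$.
\end{MainThm}

The proof rests on two observations. First, over a \emph{reduced} ring
the functor from truncated displays to modules with $F$ and $V$ is
fully faithful, although $W_n(R)$ is killed by $p^n$. Since $\BTst_n$
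is smooth, $\phi_n$ can therefore be read off from the crystal on a
smooth atlas, directly at level $n$. The assertion on geometric points
is then classical Dieudonn\'e theory, and for smoothness it remains to
show that every truncated display over the dual numbers $k[\epsilon]$
comes from a group.

Second, such a display can be given by a matrix $(1+\epsilon N)\Psi_0$
over $W(k)[\epsilon]$, a ring without $p$-torsion whose Frobenius
kills $\epsilon$. Take the $p$-divisible group with matrix $\Psi_0$ and
move its Hodge filtration by $1-\epsilon N$. As the Frobenius of
$1-\epsilon N$ is the identity matrix, the resulting deformation has
the matrix $(1+\epsilon N)\Psi_0$.

\medskip

We now compare this with earlier proofs. In \cite{La1}, a display
functor is constructed by descent from an infinite dimensional
presentation of the stack of $p$-divisible groups, and $\phi_n$ is
derived from it using isogenies, pre-displays, and ind-\'etale descent.
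Smoothness is proved at infinitesimal and unipotent groups by the
deformation theory of nilpotent displays, and extended to all points
by a theorem of Oort on Newton polygons.

The closest earlier argument is the local proof of Lau and Zink
\cite[\S3.3]{LZ}, which avoids Newton polygons. It keeps the above
construction of $\phi_n$. It also uses relative displays for
$k[\epsilon]\to k$, a lifting result for them \cite[Prop.~2.6]{LZ},
and the extension of the display functor to divided power thickenings
\cite[Prop.~2.4]{La1}, whose construction requires a second universal
argument. The idea of applying the Grothendieck-Messing theorem over
$k[\epsilon]$ at every point is theirs, and Lemma \ref{Le-normal-form}
below is an elementary counterpart of their lifting result; the
iteration behind it goes back to \cite[Thm.~44]{Zi}. Our contribution
is that the two observations make the display functor, its relative
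version, and the passage to truncated groups unnecessary. The
results on BT groups that we assume are listed in section
\ref{Subse-BT}, and both earlier proofs depend on them too.

Descent from a universal case is an idea of \cite{La1}, and matrices
of the shape $(1+\epsilon N)\Psi_0$ are familiar from the explicit
universal deformation in \cite[\S2.2]{Zi}. Group-theoretic relatives of
Theorem \ref{Th-A} have been proved with more machinery by Hoff
\cite{Ho}, using Dieudonn\'e displays, and by Lau \cite{La2}, using
sheared Witt vectors and the stacks of Gardner and Madapusi.

We define truncated displays by matrices. Section \ref{Se-compare}
verifies that our $\Disp_n$ and $\phi_n$ are those of \cite{La1};
the preceding sections do not depend on it. Numbered references to
\cite{La1} and \cite{LZ} follow the arXiv versions.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

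The stacks in question are disjoint unions indexed by codimension $r$
and dimension $s$. We fix $r$ and $s$, put $h=r+s$, and write
$h\times h$ matrices in blocks of sizes $r$ and $s$. Let
$$
\mu=\begin{pmatrix}1&0\\0&p\end{pmatrix},\qquad
\nu=\begin{pmatrix}p&0\\0&1\end{pmatrix}.
$$
Throughout, $R$ is an $\FF_p$-algebra, $k$ is an algebraically closed
field of characteristic $p$, and $\epsilon^2=0$.

\subsection{Witt vectors and lifts}

We regard the Frobenius $f$ and the Verschiebung $v$ as maps from
$W_n(R)$ to itself. We have $fv=p$, and $f$ raises each Witt component
to the $p$-th power. Thus $f$ is injective if $R$ is reduced.

A \emph{lift} of $R$ is a $p$-adically complete ring $S$ without
$p$-torsion such that $S/pS=R$, together with an endomorphism $\sigma$
inducing the Frobenius of $R$. Every smooth $\FF_p$-algebra has a lift.
For each lift there is a ring homomorphism
$$
\delta:S\to W_n(R)
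$$
over $R$, functorial in $(S,\sigma)$, such that $\delta\sigma=f\delta$,
and such that $\delta(x)=[x\bmod p]$ if $\sigma(x)=x^p$; see
\cite[Chap.~0, \S1.3]{Il1}. We will use the lifts $W(k)$, $W(k)[[t]]$,
and $W(k)[\epsilon]=W(k)[[t]]/(t^2)$, where $\sigma(t)=t^p$ and hence
$\sigma(\epsilon)=0$. In these cases $\delta$ is the obvious map
on $W(k)$.

A \emph{thickening} is a surjection $S\to R$ from a $p$-adically
complete ring, with divided powers on the kernel compatible with those
of $p$. Lifts are thickenings, and so is $W_n(R)\to R$ with its usual
divided powers. The maps $\sigma$, $f$, $\delta$ respect the
divided powers.

\subsection{Barsotti-Tate groups}
\label{Subse-BT}

We assume the following standard results. A BT group of level $\infty$
means a $p$-divisible group, and $p^\infty=0$.

\smallskip
(B1) \emph{Grothendieck's smoothness theorem}
(\cite[Thm.~4.4]{Il2}, \cite[Prop.~1.8]{We}).
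The stack $\BTst_n$ is a smooth algebraic stack of finite type over
$\FF_p$ with affine diagonal.

\smallskip
(B2) \emph{The covariant Dieudonn\'e crystal} (\cite[\S\S3.1, 3.3]{BBM},
applied to the dual group).
A BT group $G$ of level $m\le\infty$ over $R$ and a thickening $S\to R$
give a projective $S/p^mS$-module $M=\DD(G)_{S/R}$ of rank $h$. It is
functorial in $G$, and commutes with truncation and with base change
along morphisms of thickenings $(S\to R)\to(S'\to R')$.
An endomorphism $\sigma$ of the thickening over the Frobenius of $R$
gives linear maps $F:\sigma^*M\to M$ and $V:M\to\sigma^*M$ with $FV=p$
and $VF=p$. They commute with $\sigma$-equivariant base change.

\smallskip
(B3) \emph{The Hodge filtration}
(\cite[\S\S3.3, 4.3]{BBM}; see also \cite[\S9.3]{PWZ}).
The module $\DD(G)_{R/R}$ has a direct summand $\Fil(G)$, compatible
with base change, whose rank is the codimension of $G$. The operators
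of $\DD(G)_{R/R}$ satisfy
$$
\Ker F=\Image V=\Fil(G)^{(p)},\qquad\Ker V=\Image F.
$$

\smallskip
(B4) \emph{Classical Dieudonn\'e theory} (see \cite[\S4.2]{BBM}).
The functor $G\mapsto(\DD(G)_{W(k)/k},F,V)$ is fully faithful on BT
groups of any given level over $k$. Every finite free $W(k)$-module
with $F$ and $V$ as in (B2) comes from a $p$-divisible group.

\smallskip
(B5) \emph{The Grothendieck-Messing theorem}
(\cite[V.1.6]{Me}, \cite[3.2.11]{BM}).
Let $R'\to R$ be a surjection of $\FF_p$-algebras whose kernel has
square zero and carries the trivial divided powers. If $H$ is a
$p$-divisible group over $R$, every direct summand of $\DD(H)_{R'/R}$
lifting $\Fil(H)$ is the Hodge filtration of a deformation of $H$
over $R'$.

\smallskip
Applying (B5) to the rings $k[t]/(t^i)$ and passing to the limit
\cite[II.4.16]{Me}, we see that every $p$-divisible group over
$k[\epsilon]$ extends to $k[[t]]$.

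\subsection{A criterion for smoothness}

\begin{Lemma}
\label{Le-criterion}
Let $\phi:\XXX\to\YYY$ be a morphism of smooth algebraic stacks
over $\FF_p$. If $\phi(k)$ is full and $\phi(k[\epsilon])$ is
essentially surjective, then $\phi$ is smooth.
\end{Lemma}

\begin{proof}
Choose smooth atlases $U'\to\YYY$ and $U\to\XXX\times_\YYY U'$.
The schemes $U$ and $U'$ are smooth, so it suffices to show that
$U\to U'$ is surjective on the tangent space at each $u\in U(k)$.
Let $x\in\XXX(k)$ be the image of $u$, and let $y\in U'(k[\epsilon])$
be a tangent vector at the image of $u$. Choose
$x'\in\XXX(k[\epsilon])$ and an isomorphism $\phi(x')\cong y$ in $\YYY$.
Its reduction $\phi(x'_k)\cong\phi(x)$ comes from an isomorphism
$x'_k\cong x$. Thus $(x',y)$ deforms the image of $u$ in
$\XXX\times_\YYY U'$, and it lifts to a tangent vector at $u$ because
the atlas is smooth.
\end{proof}

\section{Truncated displays}

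\subsection{The stack of truncated displays}

Let $X$ be the group scheme over $\FF_p$ with $X(R)=\GL_h(W_n(R))$.
Let $E\subseteq X\times X$ be the closed subscheme of all pairs
$(g,g')$ of the form
\begin{equation}
\label{Eq-E}
g=\begin{pmatrix}a&b\\v(c)&d\end{pmatrix},\qquad
g'=\begin{pmatrix}f(a)&pf(b)\\c&f(d)\end{pmatrix}.
\end{equation}
The only condition on the blocks $a,b,c,d$ is that $a$ and $d$ be
invertible. So $X$ and $E$ are isomorphic to open subschemes of affine
spaces; in particular they are smooth.

\begin{Lemma}
\label{Le-E}
Every $(g,g')\in E(R)$ satisfies
\begin{equation}
\label{Eq-mu-nu}
g'\nu=\nu f(g),\qquad\mu g'=f(g)\mu.
\end{equation}
If $R$ is reduced, these equations characterise $E(R)$ in
$X(R)\times X(R)$.
\end{Lemma}

\begin{proof}
For $g=\left(\begin{smallmatrix}a&b\\x&d\end{smallmatrix}\right)$ and
$g'=\left(\begin{smallmatrix}a'&b'\\c&d'\end{smallmatrix}\right)$,
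the equations \eqref{Eq-mu-nu} amount to
$$
a'=f(a),\qquad b'=pf(b),\qquad d'=f(d),\qquad f(x)=pc.
$$
The last one says $f(x)=f(v(c))$, which for reduced $R$ means $x=v(c)$.
\end{proof}

The solutions of \eqref{Eq-mu-nu} form a group. Since $E$ and
$E\times E$ are reduced, it follows that $E$ is a subgroup scheme of
$X\times X$.

\begin{Defn}
\label{Def-disp}
The stack of truncated displays of level $n$ is the quotient
$\Disp_n=[X/E]$ for the action $(g,g')\cdot\Psi=g\Psi g'^{-1}$.
\end{Defn}

This is a smooth algebraic stack over $\FF_p$. We write $\PPP(\Psi)$
for the object defined by $\Psi\in X(R)$. Every object has this form
\'etale locally, and hence globally if $R=k$ or $R=k[\epsilon]$.

\subsection{$F$-$V$-modules}

Consider the affine scheme of pairs $(F,V)$ of $h\times h$ matrices over
$W_n$ with $FV=VF=p$. The group $X$ acts on it by change of basis,
$$
g\cdot(F,V)=(gFf(g)^{-1},\,f(g)Vg^{-1}).
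$$
We call the quotient $\MMM_n$ the stack of $F$-$V$-modules.
By \eqref{Eq-mu-nu} there is a morphism
$$
\Upsilon:\Disp_n\to\MMM_n,\qquad
\Psi\mapsto(\Psi\nu,\,\mu\Psi^{-1}),\quad(g,g')\mapsto g.
$$

\begin{Prop}
\label{Pr-reduced}
If $R$ is reduced, the functor $\Upsilon(R)$ is fully faithful.
\end{Prop}

\begin{proof}
Since \'etale $R$-algebras are reduced, it suffices to consider two
objects $\PPP(\Psi)$ and $\PPP(\Psi')$. An isomorphism between their
$F$-$V$-modules is a $g\in X(R)$ with
$$
g\Psi\nu=\Psi'\nu f(g),\qquad\mu\Psi'^{-1}g=f(g)\mu\Psi^{-1}.
$$
There is a unique $g'\in X(R)$ with $g\Psi g'^{-1}=\Psi'$, and in terms
of $g'$ these are the equations \eqref{Eq-mu-nu}. By Lemma \ref{Le-E}
they hold if and only if $(g,g')\in E(R)$.
\end{proof}

\begin{Remark}
\label{Re-not-full}
The functor is faithful for all $R$, as noted in \cite[\S1.2]{LZ}.
It is not full over $k[\epsilon]$ in general: for $r=s=1$ the pair
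$g=\left(\begin{smallmatrix}1&0\\ {[\epsilon]}&1\end{smallmatrix}\right)$,
$g'=1$ satisfies \eqref{Eq-mu-nu} but does not lie in $E$. This is
why $k[[t]]$ appears in the proof of Proposition \ref{Pr-realise}.
\end{Remark}

\section{Construction of the functor}

By (B2), the assignment $G\mapsto(\DD(G)_{W_n(R)/R},F,V)$ defines
a morphism
$$
\Theta:\BTst_n\to\MMM_n.
$$
We want to factor it through $\Upsilon$.

Let $(S,\sigma)$ be a lift of $R$, let $G$ be a BT group of level
$m\le\infty$ over $R$, and let $M=\DD(G)_{S/R}$. We call a basis of $M$
over $S/p^mS$ \emph{adapted} if its first $r$ elements reduce to a basis
of $\Fil(G)\subseteq M/pM$. Such a basis exists if $\Fil(G)$ and the
quotient by it are free. The next lemma is standard for $m=\infty$;
cf.\ \cite[Lemma A.2]{Ki}.

\begin{Lemma}
\label{Le-matrix}
In any adapted basis of $M$ we have $F=\Psi\nu$ and $V=\mu\Psi^{-1}$
for some $\Psi\in\GL_h(S/p^mS)$.
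\end{Lemma}

\begin{proof}
Write $\sigma^*M=L\oplus T$, where $L$ is spanned by the first $r$ basis
vectors and $T$ by the others. The image of $V$ contains $p\,\sigma^*M$,
and it agrees with $L$ modulo $p$ by (B3). Hence it contains $L$.
Define $\Psi:\sigma^*M\to M$ to be $F$ on $T$, and on the free module
$L$ to be any linear map such that $V\Psi$ is the inclusion.
Then $V\Psi=\mu$ and $F=\Psi\nu$, because $VF=p$ and $FV=p$.

Modulo $p$ we have $\Psi(T)=\Image F=\Ker V$ and $V\Psi(L)=\Image V$.
So $\Psi$ is surjective modulo $p$, and therefore invertible.
\end{proof}

If $m\ge n$, base change along $\delta$ gives
\begin{equation}
\label{Eq-Theta}
\Theta(G[p^n])\cong\Upsilon(\PPP(\delta\Psi)).
\end{equation}

\begin{Prop}
\label{Pr-phi}
There is a morphism $\phi_n:\BTst_n\to\Disp_n$ with an isomorphism
$\Upsilon\circ\phi_n\cong\Theta$, and this pair is unique up to unique
isomorphism. In the situation of Lemma \ref{Le-matrix}, if $R$ is
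reduced and $m\ge n$, then
\begin{equation}
\label{Eq-phi}
\phi_n(G[p^n])\cong\PPP(\delta\Psi).
\end{equation}
\end{Prop}

\begin{proof}
Let $U\to\BTst_n$ be a smooth affine atlas, given by a group $G_U$.
After passing to a Zariski covering we may assume that $\Fil(G_U)$ and
the quotient by it are free. By (B1) the scheme $U$ is smooth, so its
ring has a lift. Thus \eqref{Eq-Theta} gives $\PPP\in\Disp_n(U)$ with
$\Upsilon(\PPP)\cong\Theta(G_U)$.

The double and triple fibre products of $U$ over $\BTst_n$ are smooth
affine schemes, hence reduced. By Proposition \ref{Pr-reduced}, the
descent datum of $\Theta(G_U)$ comes from a unique descent datum of
$\PPP$. This defines $\phi_n$ and the isomorphism.
For two solutions, the isomorphism between their $F$-$V$-modules lifts
uniquely over $U$, and the lift respects the descent data, again by
Proposition \ref{Pr-reduced}. The same proposition turns
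\eqref{Eq-Theta} into \eqref{Eq-phi}.
\end{proof}

Let $\Psi_0\in\GL_h(W(k))$. By (B4) there is a $p$-divisible group
$H(\Psi_0)$ over $k$ with Dieudonn\'e module
$(W(k)^h,\Psi_0\nu,\mu\Psi_0^{-1})$. The kernel of $\Psi_0\nu$ modulo $p$
is spanned by the first $r$ standard vectors. So by (B3) this group has
codimension $r$, and the standard basis is adapted.

\begin{Cor}
\label{Co-points}
The functor $\phi_n(k)$ is an equivalence.
\end{Cor}

\begin{proof}
The functors $\Theta(k)$ and $\Upsilon(k)$ are fully faithful by (B4)
and Proposition \ref{Pr-reduced}, hence so is $\phi_n(k)$. Every object
of $\Disp_n(k)$ is isomorphic to $\PPP(\delta\Psi_0)$ for some
$\Psi_0\in\GL_h(W(k))$, and this is the image of $H(\Psi_0)[p^n]$
by \eqref{Eq-phi}.
\end{proof}

\section{Smoothness}

In this section let $A=W(k)[\epsilon]$. Recall that $\sigma(\epsilon)=0$
and that $\delta:A\to W_n(k[\epsilon])$ sends $\epsilon$ to $[\epsilon]$.

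\begin{Lemma}
\label{Le-normal-form}
Every object of $\Disp_n(k[\epsilon])$ is isomorphic to
$\PPP(\delta\Psi_1)$ for some $\Psi_1\in\GL_h(A)$.
\end{Lemma}

\begin{proof}
For $1\le m\le n$ let $\Fa_m\subset W_n(k[\epsilon])$ be the ideal
generated by the $v^i[\epsilon]$ with $i<m$. The formula
$w\cdot v^i[\epsilon]=v^i[w_0^{p^i}\epsilon]$ shows that $\Fa_m$ consists
of the vectors $(z_0,\dots,z_{m-1},0,\dots,0)$ with $z_i\in k\epsilon$,
and that $\Fa_n^2=0$. We also have $f(\Fa_n)=0$ and
$W_n(k[\epsilon])=W_n(k)\oplus\Fa_n$.

The given object has a matrix $(1+Y)\Psi$ with $\Psi\in X(k)$ and
$Y\in\Mat_h(\Fa_m)$ for some $m\le n$. If $m>1$, write $Y=Y_1+v(Z)$ with
$Y_1\in\Mat_h(\Fa_1)$ and $Z\in\Mat_h(\Fa_{m-1})$. Let $Z'$ be obtained
from $Z$ by keeping the lower left block and replacing the others by
zero. Since $f$ kills $\Fa_n$, the pair $(1-v(Z),1-Z')$ has the form
\eqref{Eq-E}. It transforms our matrix into
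$$
(1-v(Z))(1+Y)\Psi(1+Z')=(1+Y_1+\Psi Z'\Psi^{-1})\Psi,
$$
which lowers $m$ by one. So we may assume that $m=1$. Since
$\Fa_1=\delta(\epsilon A)$, the matrix then lifts to $\GL_h(A)$.
\end{proof}

\begin{Prop}
\label{Pr-realise}
For every $\Psi_1\in\GL_h(A)$ there is a $p$-divisible group $H_1$ over
$k[\epsilon]$ with $\phi_n(H_1[p^n])\cong\PPP(\delta\Psi_1)$.
\end{Prop}

\begin{proof}
Write $\Psi_1=u^{-1}\Psi_0$ with $\Psi_0\in\GL_h(W(k))$ and
$u\equiv1\bmod\epsilon$. Then $\sigma(u)=1$. Let $H_0=H(\Psi_0)$.
By (B5), $H_0$ has a deformation $H_1$ over $k[\epsilon]$ whose Hodge
filtration in $\DD(H_0)_{k[\epsilon]/k}=k[\epsilon]^h$ is spanned by the
first $r$ columns of $u$ modulo $p$.

The operations $x\mapsto x^i/i!$ preserve the ideal $(p,\epsilon)$ of
$A$, and for $i\ge2$ they map it into $pA$, also when $p=2$. So $A\to k$
is a thickening, which induces the trivial divided powers on
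$k\epsilon$. The $\sigma$-equivariant morphisms of thickenings
$$
(A\to k[\epsilon])\longrightarrow(A\to k)\longleftarrow(W(k)\to k)
$$
give identifications
$$
\DD(H_1)_{A/k[\epsilon]}=\DD(H_0)_{A/k}=A^h,
$$
under which $F=\Psi_0\nu$, and which reduce modulo $p$ to those used
to define $H_1$. Hence the columns of $u$ form an adapted basis. In that
basis the matrix of $F$ is
\begin{equation}
\label{Eq-key}
u^{-1}\,\Psi_0\nu\,\sigma(u)=\Psi_1\nu.
\end{equation}

Extend $H_1$ to a $p$-divisible group $H$ over $k[[t]]$, and let
$S=W(k)[[t]]$. Since $\Fil(H)\to\Fil(H_1)$ and $pS\to pA$ are surjective,
our basis lifts to an adapted basis of $\DD(H)_{S/k[[t]]}$. Let
$\Psi\in\GL_h(S)$ be given by Lemma \ref{Le-matrix} for this basis.
By \eqref{Eq-key}, $\Psi\nu$ reduces to $\Psi_1\nu$ in $A=S/t^2S$.
As $A$ has no $p$-torsion, $\Psi$ reduces to $\Psi_1$.
Since $k[[t]]$ is reduced, \eqref{Eq-phi} gives
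$\phi_n(H[p^n])\cong\PPP(\delta\Psi)$, and the proposition follows by
base change to $k[\epsilon]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}]
The two stacks are algebraic and smooth by (B1) and Definition
\ref{Def-disp}. The functor $\phi_n(k)$ is an equivalence by Corollary
\ref{Co-points}, and $\phi_n(k[\epsilon])$ is essentially surjective by
Lemma \ref{Le-normal-form} and Proposition \ref{Pr-realise}. Hence
$\phi_n$ is smooth by Lemma \ref{Le-criterion}.
\end{proof}

\section{Relation with the original definitions}
\label{Se-compare}

\subsection{The stack}

The following dictionary is known from \cite[\S3]{La1} and
\cite[\S1]{LZ}; we include the argument for completeness.
Let $I$ and $J$ be the kernels of the projections from $W_{n+1}(R)$ to
$R$ and to $W_n(R)$. The Verschiebung is a bijection
$\tilde v:W_n(R)\to I$. In \cite{La1}, a truncated display consists of
homomorphisms of $W_n(R)$-modules
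$$
I\otimes P\xrightarrow{\ \eta\ }Q\xrightarrow{\ \iota\ }P
$$
and $f$-linear maps $F:P\to P$ and $F_1:Q\to P$, subject to these
conditions:
\begin{enumerate}
\item
$P$ is projective of rank $h$, and $\Coker\iota$ is a projective
$R$-module of rank $s$;
\item
$\iota\eta$ and $\eta(1\otimes\iota)$ are given by multiplication, and
$\eta$ induces an isomorphism $J\otimes_R\Coker\iota\cong\Ker\iota$;
\item
$F_1\eta(\tilde v(w)\otimes x)=wF(x)$, and $F_1(Q)$ generates $P$.
\end{enumerate}

\begin{Lemma}
These objects, with their isomorphisms, form the stack $[X/E]$.
\end{Lemma}

\begin{proof}
Zariski locally, $P$ has a basis $e_1,\dots,e_h$ such that
$e_i=\iota(q_i)$ with $q_i\in Q$ for $i\le r$, and such that the
remaining $e_j$ give a basis of $\Coker\iota$. The $q_i$ and the maps
$\eta(-\otimes e_j)$ define a homomorphism $W_n(R)^r\oplus I^s\to Q$.
Its composite with $\iota$ has image $\iota(Q)$ and kernel $J^s$, so it
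is bijective by (2). By (3), the pairs $(F,F_1)$ now correspond to the
invertible matrices $\Psi$, with columns $F_1(q_i)$ and $F(e_j)$.

Given a second object with such a basis, an isomorphism of the data
$(P,Q,\iota,\eta)$ sends the $q_i$ to the columns of a matrix
$\binom{a}{\tilde v(c)}$ and the $e_j$ to the columns of a matrix
$\binom{b}{d}$, where $a$ and $d$ are invertible and $b,c$ are arbitrary.
Evaluating on these elements, we see that it respects $F$ and $F_1$ if
and only if $g\Psi=\Psi'g'$ for $(g,g')$ as in \eqref{Eq-E}.

Since $W_n(R[x^{-1}])=W_n(R)[[x]^{-1}]$, the objects glue in the Zariski
topology. So they form the Zariski stack associated with the action of
$E$ on $X$. Filtering by Witt components shows that $E$ is an extension
of $\GL_r\times\GL_s$ by a successive extension of additive groups.
Hence $E$-torsors are Zariski locally trivial, and this stack is $[X/E]$.
\end{proof}

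Under this dictionary, $\Upsilon$ assigns to a truncated display the
module $P$, the linearisation of $F$, and the map $V$ determined by
$V(F_1(q))=1\otimes\iota(q)$.

\subsection{The morphism}

Zariski locally, a truncated BT group $G$ is the kernel of an isogeny
$H\to H'$ of $p$-divisible groups \cite[3.1.1]{BBM}. Its truncated
display is defined in \cite[\S4.1]{La1} as the cokernel of the induced
map between the level $n$ truncations of the displays of $H$ and $H'$.
By definition, the $F$-$V$-modules of these displays are the values of
$\DD(H)$ and $\DD(H')$ on $W(R)$. The functorial exact sequence
$$
\DD(H)\to\DD(H')\to\DD(G)\to0
$$
of \cite[\S3.3]{BBM} thus identifies the $F$-$V$-module of the cokernel
with $\Theta(G)$. This identification commutes with base change. It does
not depend on the isogeny, since two embeddings of $G$ can be compared
through the diagonal embedding into the product. By the uniqueness in
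Proposition \ref{Pr-phi}, the morphism defined in \cite{La1} is
therefore our $\phi_n$.

\end{document}
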